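\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A direct proof of volume comparison for $\cC^{1,1}$-metrics}
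\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Graf's volume comparison theorem for spacelike
hypersurfaces in globally hyperbolic spacetimes with a $\cC^{1,1}$-metric.
The metric is never smoothed, and no comparison theorem for smooth metrics is
used.

Instead we show that the classical Jacobi field computation is valid along
almost every normal geodesic. The area formula yields the Jacobi equation up to
the first focal time, and the first variation of length shows that no volume is
gained between that time and the cut time. The argument also removes the
assumptions on the boundary of the initial set and on the time of existence of
the geodesics. As an application we recover Hawking's singularity theorem for
globally hyperbolic spacetimes in this regularity.
\end{abstract}

\maketitle

\section{Introduction}

Volume comparison rests on one computation: along each geodesic, the Jacobian of
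the exponential map satisfies a differential inequality governed by the Ricci
curvature. For the normal exponential map of a Riemannian submanifold this is the
method of Heintze and Karcher \cite{HK}. Treude and Grant \cite{TG} proved the
corresponding monotonicity theorems for spacelike hypersurfaces in smooth
spacetimes, and deduced Hawking's singularity theorem from them.

Graf \cite[Thm.~1.1]{Graf} extended their volume monotonicity to metrics of class
$\cC^{1,1}$, that is, with locally Lipschitz first derivatives. The curvature of
such a metric is defined only almost everywhere, so a Ricci bound need not have
any meaning along a given geodesic. Graf therefore works with the smooth
approximations of Chru\'sciel and Grant \cite{CG}. She controls their causal
structure, curvature and geodesics, applies the argument of \cite{TG} to them,
and proves convergence of the volumes, both in the spacetime and in the model
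spaces. This requires a Friedrichs lemma, limit curve arguments and, for the cut
locus, the measurable projection theorem.

Later work reaches lower regularity, again by smoothing the metric. Braun and
Calisti \cite{BC} treat $\cC^1$-metrics, and Calisti et al.\ \cite{CGHKS} prove
Hawking's theorem for Lipschitz metrics. Braun and S\'alamo Candal \cite{BS}
obtain the timelike measure contraction property for Lipschitz metrics. Combined
with the localization technique of Cavalletti and Mondino \cite{CM}, synthetic
curvature bounds of this kind lead to volume estimates for hypersurfaces, see
\cite{Braun}. We are not aware of an earlier proof of Graf's theorem that avoids
approximation.

We will see that in $\cC^{1,1}$ the classical computation can be done for the
metric itself. The normal exponential map is locally Lipschitz, so it has a
Jacobian $\cJ$ almost everywhere. Two observations then suffice.
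\begin{enumerate}
\item By the area formula, $\cJ$ vanishes almost everywhere on the preimage of
the null set where the curvature is undefined. So the Jacobi equation and the
Ricci bound hold along almost every normal geodesic until $\cJ$ first vanishes.
\item Along almost every normal geodesic, once $\cJ$ has vanished it stays zero
for as long as the geodesic maximizes. This needs no curvature, only the first
variation of length and Gronwall's inequality.
\end{enumerate}
The inequality behind (2) expresses the semiconvexity of the time separation,
which is well known for smooth metrics \cite{AGH}, and it is close in spirit to
Mather's crossing lemma \cite{Mather}. Jacobi fields along almost every geodesic
were combined with a change of variables formula in \cite{CDGH} for horizons and
in \cite{CMS} for optimal transport. There the metric is smooth and the initial
data are rough, whereas here it is the other way round. From \cite{Graf} we take
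the setting and the idea of viewing the cut locus as a Lipschitz image of a
graph, but none of the results of that paper is used in our proofs.

The paper is organized as follows. Section~\ref{sec:basic} contains the
definitions and describes future balls in terms of normal geodesics. In
Section~\ref{sec:volume} we establish (1) and (2), and deduce

\begin{theorem}[Volume comparison]\label{thm:main}
Let $(M,g)$ be a globally hyperbolic spacetime with $g\in\cC^{1,1}$, and suppose
that $(M,g,\Sigma)$ satisfies $CCC(\kappa,\beta)$ for some $\kappa,\beta\in\R$
(Def.~\ref{def:CCC}). Let $A\subset\Sigma$ be a Borel set of finite area, and let
$B\subset\Sigma_{\kappa,\beta}$ have finite, positive area. Then
\[
t\mapsto\frac{\vol B_A^+(t)}{\vol_{\kappa,\beta}B_B^+(t)}
\]
is nonincreasing on $(0,\infty)$ and bounded above by
$\mu_\Sigma(A)/\area_{\kappa,\beta}B$.
\end{theorem}

At $t=0$ both volumes vanish. If the quotient is assigned its right limit there,
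or the value $\mu_\Sigma(A)/\area_{\kappa,\beta}B$, it is nonincreasing on
$[0,\infty)$. Graf's theorem asserts monotonicity on $[0,T]$ when, in addition,
$A$ is compact, $\mu_\Sigma(\partial A)=0$, and the normal geodesics from $A$
exist up to time $T$. It is thus contained in Thm.~\ref{thm:main}.
Section~\ref{sec:app} gives the application to Hawking's theorem, and the
appendix states the measure theory that we use.

\subsection*{Notation}

$M$ is a smooth, connected, second countable Hausdorff manifold of dimension
$n\ge2$, and $m:=n-1$. The metric $g$ is time oriented, of class $\cC^{1,1}$ and
of signature $(-,+,\dots,+)$. We set
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and abbreviate ``future directed'' to
f.d. Chart domains are identified with open subsets of Euclidean space, and
$|\cdot|$ is the Euclidean norm. A dot denotes the ordinary $t$-derivative (in
coordinates), and a prime the covariant derivative along a geodesic.

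\section{Basic definitions and results}\label{sec:basic}

\subsection{Causality and curvature}

Causal curves are locally Lipschitz, and $L$ is their Lorentzian length. The time
separation $\tau(q,p)$ is the supremum of the lengths of f.d.\ causal curves from
$q$ to $p$, or $0$ if there are none. For $\Sigma\subset M$ we put
$\tau_\Sigma(p):=\sup_{q\in\Sigma}\tau(q,p)$. Throughout, $(M,g)$ is globally
hyperbolic, i.e., it has a Cauchy hypersurface (see \cite{Sae} for equivalent
conditions). We need three standard facts of $\cC^{1,1}$ causality theory.
\begin{itemize}
\item[(C1)] If $\tau(q,p)>0$, some f.d.\ causal curve from $q$ to $p$ has length
$\tau(q,p)$ \cite[Prop.~6.4]{Sae}.
\item[(C2)] Every such curve is a reparametrization of an unbroken timelike
geodesic \cite[Thm.~6]{Min}.
\item[(C3)] $\tau$, and hence $\tau_\Sigma$, is lower semicontinuous
\cite[Lem.~A.16]{KSSV}.
\end{itemize}

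A smooth spacelike hypersurface $\Sigma$ has a f.d.\ unit normal $\nn$ of class
$\cC^{1,1}$, a symmetric shape operator $S\xi=\nabla_\xi\nn$, mean curvature
$H=\tr S$ and area measure $\mu_\Sigma$. The next two definitions are those of
\cite{TG,Graf}.

\begin{defn}[Cosmological comparison condition]\label{def:CCC}
The triple $(M,g,\Sigma)$ satisfies $CCC(\kappa,\beta)$ if the following hold.
\begin{enumerate}
\item $\Sigma$ is a smooth spacelike hypersurface with $H\le\beta$. It is acausal
and future causally complete, meaning that each $J^-(p)\cap\Sigma$ has compact
closure in $\Sigma$.
\item Every smooth local timelike vector field $X$ satisfies
$\Ric(X,X)\ge-m\kappa\,g(X,X)$ almost everywhere.
\end{enumerate}
\end{defn}

\begin{defn}[Future balls]
For $A\subset\Sigma$ and $t>0$, let $B_A^+(t)$ be the set of $p\in I^+(\Sigma)$
such that $0<\tau(q,p)=\tau_\Sigma(p)<t$ for some $q\in A$.
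\end{defn}

We assume $CCC(\kappa,\beta)$ from now on, and fix a Borel null set $N\subset M$
such that at each $p\notin N$ the metric is twice differentiable and
\begin{equation}\label{eq:ric}
\Ric(u,u)\ge m\kappa\qquad\text{for all unit timelike }u\in T_pM.
\end{equation}
To obtain $N$, apply Rademacher's theorem to the first derivatives of $g$, and
apply the Ricci bound to constant vector fields with rational components on those
rational balls of a countable atlas where they are timelike. This discards
countably many null sets, and \eqref{eq:ric} follows by continuity in $u$. At
$p\notin N$ the second derivatives of $g$ commute, so $R$ has its usual
symmetries there.

\subsection{The comparison manifolds}

Let $f$ be the solution of
\[
\ddot f+\kappa f=0,\qquad f(0)=1,\qquad\dot f(0)=\beta/m,
\]
and let $b\in(0,\infty]$ be its first positive zero. The comparison manifold
$M_{\kappa,\beta}$ of \cite[Sec.~4.2]{TG} is a warped product with metric
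$-dt^2+f(t)^2h$, where $h$ has constant curvature and $t$ ranges over the maximal
interval around $0$ on which $f>0$. Its distinguished hypersurface is
$\Sigma_{\kappa,\beta}=\{t=0\}$. The maximizing curves from
$\Sigma_{\kappa,\beta}$ are the $t$-lines, so
\begin{equation}\label{eq:model}
\vol_{\kappa,\beta}B_B^+(t)=\area_{\kappa,\beta}B\cdot\int_0^t\omega(s)\,ds,
\qquad
\omega:=\begin{cases}f^m&\text{on }[0,b),\\0&\text{on }[b,\infty).\end{cases}
\end{equation}

\subsection{Normal geodesics}

For $x\in\Sigma$ let $\gamma_x:[0,T_x)\to M$ be the maximally extended geodesic
with $\dot\gamma_x(0)=\nn(x)$. The geodesic equation has locally Lipschitz
coefficients. By standard ODE theory, the set $\cD:=\{(t,x):0\le t<T_x\}$ is
therefore open in $[0,\infty)\times\Sigma$, and the maps
\[
z(t,x):=\dot\gamma_x(t)\in TM,\qquad E(t,x):=\gamma_x(t)\in M
\]
are locally Lipschitz on $\cD$. We equip $\cD$ with the measure
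$dt\otimes\mu_\Sigma$.

\begin{lem}[First variation]\label{lem:var}
Let $U$ be a chart domain, $K\subset TU$ a compact set of f.d.\ unit timelike
vectors, and $\delta>0$. There are $\varepsilon,C>0$ with the following property.
If $\gamma:[t-\delta,t]\to U$ is a geodesic whose velocities lie in $K$, and
$|v_0|,|v_1|<\varepsilon$, then there is a f.d.\ timelike curve $\sigma$ from
$\gamma(t-\delta)+v_0$ to $\gamma(t)+v_1$ with
\[
L(\sigma)\ge\delta+g(\dot\gamma(t-\delta),v_0)-g(\dot\gamma(t),v_1)
-C\bigl(|v_0|^2+|v_1|^2\bigr).
\]
\end{lem}

\begin{proof}
Put $\sigma=\gamma+X$, where $X$ is affine with $X(t-\delta)=v_0$ and $X(t)=v_1$.
The function $\ell(p,u)=\sqrt{-g_p(u,u)}$ is $\cC^{1,1}$ on a neighborhood of $K$
consisting of f.d.\ timelike vectors. So for small $\varepsilon$ the curve
$\sigma$ is f.d.\ timelike, and Taylor's formula gives
\[
L(\sigma)=\delta+\int_{t-\delta}^t
\bigl(\partial_p\ell\cdot X+\partial_u\ell\cdot\dot X\bigr)\,ds
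+O\bigl(|v_0|^2+|v_1|^2\bigr),
\]
with a constant depending only on $K$ and $\delta$. Along $\gamma$ we have
$\partial_u\ell=-g(\dot\gamma,\cdot)$, and the geodesic equation reads
$\frac{d}{ds}\partial_u\ell=\partial_p\ell$. Hence the integrand is
$-\frac{d}{ds}g(\dot\gamma,X)$.
\end{proof}

\begin{defn}[Cut function]
We set
\begin{gather*}
D:=\{(t,x)\in\cD:t>0,\ \tau_\Sigma(\gamma_x(t))=t\},\qquad
c(x):=\sup\bigl(\{t:(t,x)\in D\}\cup\{0\}\bigr),\\
D_0:=\{(t,x):0<t<c(x)\}.
\end{gather*}
\end{defn}

\begin{lem}\label{lem:cut}
\leavevmode
\begin{enumerate}
\item $D$ and $c$ are Borel, $D_0\subset D$, and $D\setminus D_0$ is a null set.
\item $E$ is injective on $D_0$.
\item $B_A^+(t)=E\bigl(D\cap((0,t)\times A)\bigr)$ for all $A\subset\Sigma$ and
$t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $D$ is Borel by (C3). We always have
$\tau_\Sigma(\gamma_x(s))\ge s$. If this inequality is strict, then appending a
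piece of $\gamma_x$ shows that it is strict at all later times. So $D_0\subset D$.
For $a\ge0$, the set $\{c>a\}$ is the union of the Borel sets
$\{x:(r,x)\in D\}$ over rational $r>a$. Finally, $D\setminus D_0$ lies in the
graph of $c$, so it is null by Fubini's theorem.

(2) Let $\gamma_x(t)=\gamma_y(s)$ with $(t,x),(s,y)\in D_0$. Evaluating
$\tau_\Sigma$ gives $s=t$. For $t<t_1<c(x)$, the curve $\gamma_y|_{[0,t]}$
followed by $\gamma_x|_{[t,t_1]}$ has length $t_1=\tau_\Sigma(\gamma_x(t_1))$. By
(C2) it has no corner. So $\dot\gamma_x(t)=\dot\gamma_y(t)$, and $x=y$ by
uniqueness of geodesics.

(3) If $(s,x)\in D$, then
$s\le\tau(x,\gamma_x(s))\le\tau_\Sigma(\gamma_x(s))=s$, which gives one inclusion.
Conversely, let $x\in A$ and $0<s=\tau(x,p)=\tau_\Sigma(p)<t$. By (C1) and (C2)
there is a unit speed geodesic $\gamma:[0,s]\to M$ from $x$ to $p$. Apply
Lem.~\ref{lem:var} to a short initial piece of $\gamma$, with $v_1=0$ and
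$v_0=y-x$ for $y\in\Sigma$ near $x$. No curve from $\Sigma$ to $p$ is longer than
$s$, so $g(\dot\gamma(0),y-x)\le C|y-x|^2$. Letting $y\to x$ from all directions
in $\Sigma$, we get $\dot\gamma(0)\perp T_x\Sigma$. Thus $p=\gamma_x(s)$ and
$(s,x)\in D$.
\end{proof}

\section{Volume comparison}\label{sec:volume}

\subsection{Jacobi fields along almost every geodesic}

Call $x\in\Sigma$ \emph{regular} if $z(t,\cdot)$ is differentiable at $x$ for
every rational $t\in[0,T_x)$. By Rademacher's theorem, almost every $x$ is
regular.

\begin{lem}\label{lem:jacobi}
Let $x$ be regular. Then $z(t,\cdot)$ is differentiable at $x$ for every
$t\in[0,T_x)$. For $\xi\in T_x\Sigma$, the vector field
$Y_\xi(t):=d_x(E(t,\cdot))\xi$ along $\gamma_x$ has the following properties.
\begin{enumerate}
\item $Y_\xi$ is $\cC^{1,1}$, and in charts
$d_x(z(t,\cdot))\xi=(Y_\xi(t),\dot Y_\xi(t))$.
\item $Y_\xi(0)=\xi$, $Y_\xi'(0)=S\xi$, and $Y_\xi\perp\dot\gamma_x$.
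\item If $\gamma_x(t)\notin N$ for almost every $t$ in an interval, then
$Y_\xi''+R(Y_\xi,\dot\gamma_x)\dot\gamma_x=0$ almost everywhere on that interval.
\end{enumerate}
\end{lem}

\begin{proof}
Take a chart of $\Sigma$ around $x$, and a nondegenerate compact interval $I$
that $\gamma_x$ maps into a chart of $M$. There $\dot z=G(z)$, where
$G(p,u)=(u,-\Gamma_p(u,u))$. Since $z$ and $G$ are locally Lipschitz, for small
$\eta$ the difference $\Delta_\eta(t):=z(t,x+\eta)-z(t,x)$ satisfies
\[
|\Delta_\eta|+|\dot\Delta_\eta|\le C|\eta|\qquad\text{on }I.
\]
For rational $t\in I$ we have $\Delta_\eta(t)=Z(t)\eta+o(|\eta|)$ with a matrix
$Z(t)$. By the bound on $\dot\Delta_\eta$, the map $Z$ is $C$-Lipschitz, so it
extends to all of $I$. For any $t\in I$ and rational $s\in I$,
\[
\limsup_{\eta\to0}\frac{|\Delta_\eta(t)-Z(t)\eta|}{|\eta|}\le2C|t-s|.
\]
Letting $s\to t$ shows that $z(t,\cdot)$ has derivative $Z(t)$ at $x$. Moreover,
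\begin{equation}\label{eq:lin}
Z(t)\xi-Z(s)\xi=\lim_{h\to0}\int_s^t
\frac{G(z(r,x+h\xi))-G(z(r,x))}{h}\,dr,
\end{equation}
where the integrands are uniformly bounded. Write $Y=Y_\xi$ and
$\gamma=\gamma_x$. The first component of $G$ is linear, so dominated convergence
in the first component of \eqref{eq:lin} gives $Z\xi=(Y,\dot Y)$. As $Z$ is
Lipschitz, this proves (1).

If $\gamma(r)\notin N$, then $G$ is differentiable at $z(r,x)$, and the integrand
in \eqref{eq:lin} converges to $dG(z(r,x))Z(r)\xi$. Under the hypothesis of (3),
dominated convergence therefore yields
\[
\ddot Y^k+2\Gamma^k_{ij}\dot\gamma^i\dot Y^j
+(\partial_l\Gamma^k_{ij})\dot\gamma^i\dot\gamma^jY^l=0
\qquad\text{almost everywhere.}
\]
This is the Jacobi equation in coordinates. Passing to the covariant form uses
only the geodesic equation and the chain rule for $\Gamma\circ\gamma$, which is
valid whenever $\gamma(t)\notin N$.

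The initial values in (2) come from $z(0,\cdot)=\nn$. Differentiating
$g(\dot\gamma_y(t),\dot\gamma_y(t))=-1$ with respect to $y$ at $x$ gives
$g(Y',\dot\gamma)=0$ for all $t$. So $g(Y,\dot\gamma)$ is constant, and it
vanishes at $t=0$.
\end{proof}

For regular $x$, choose a parallel orthonormal frame $e_1,\dots,e_m$ of
$\dot\gamma_x^\perp$. Let $\cY(t)$ be the matrix whose $i$-th column represents
$Y_{e_i(0)}(t)$ in this frame. Then $\cY$ is $\cC^{1,1}$, with
$\cY(0)=\mathrm{Id}$ and $\dot\cY(0)=S$. We define the Jacobian and the first
focal time by
\[
\cJ(t,x):=\det\cY(t),\qquad
\rho(x):=\sup\{t\in[0,T_x):\cJ(\cdot,x)>0\text{ on }[0,t]\}>0.
\]
At almost every $(t,x)\in\cD$ the point $x$ is regular and $E$ is differentiable.
There $dE$ maps $\partial_t$ to $\dot\gamma_x(t)$ and $e_i(0)$ to
$Y_{e_i(0)}(t)$. So $|\cJ|$ agrees almost everywhere with the Jacobian of $E$,
and the area formula (Thm.~\ref{thm:area}) reads
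\begin{equation}\label{eq:area}
\int_F|\cJ|\,dt\,d\mu_\Sigma=\int_M\#\bigl(F\cap E^{-1}(p)\bigr)\,d\vol(p)
\qquad\text{for measurable }F\subset\cD.
\end{equation}

\subsection{Before the first focal time}

\begin{prop}\label{prop:before}
For almost every $x\in\Sigma$ we have $\rho(x)\le b$, and $\cJ(\cdot,x)/f^m$ is
nonincreasing on $[0,\rho(x))$.
\end{prop}

\begin{proof}
For $F=E^{-1}(N)$ the right-hand side of \eqref{eq:area} is zero, so $\cJ=0$
almost everywhere on $E^{-1}(N)$. By Fubini's theorem, almost every regular $x$
therefore satisfies
\[
\gamma_x(t)\notin N\qquad\text{for almost every }t\in[0,\rho(x)).
\]
Fix such an $x$. By Lem.~\ref{lem:jacobi}(3) and \eqref{eq:ric}, almost
everywhere on $[0,\rho(x))$ we have
\[
\ddot\cY+\cR\cY=0,\qquad\cR=\cR^{\top},\qquad\tr\cR\ge m\kappa,
\]
where $\cR$ is the matrix of $R(\cdot,\dot\gamma_x)\dot\gamma_x$ in our frame.

The rest is the classical computation, and all functions that we differentiate in
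it are locally Lipschitz on $[0,\rho(x))$. The matrix
$\cY^\top\dot\cY-\dot\cY^\top\cY$ vanishes at $0$ and has derivative zero almost
everywhere. Hence $P:=\dot\cY\cY^{-1}$ is symmetric, and so
$\tr(P^2)\ge(\tr P)^2/m$. Also $\dot P=-P^2-\cR$ almost everywhere. The function
$j:=\cJ(\cdot,x)^{1/m}$ satisfies $m\,\dot j/j=\tr P$, whence
\[
m\,\frac{\ddot j}{j}=\tr\dot P+\frac{(\tr P)^2}{m}\le-\tr\cR\le-m\kappa
\qquad\text{almost everywhere.}
\]
On $[0,\min\{\rho(x),b\})$, the function $\dot jf-j\dot f$ thus has derivative
$(\ddot j+\kappa j)f\le0$ almost everywhere. Its initial value is
$(H(x)-\beta)/m\le0$. So $j/f$ is nonincreasing on this interval, and in
particular $j\le f$. If $b<\rho(x)$, this would give $j(b)\le f(b)=0$, which is
impossible.
\end{proof}

\subsection{Between the focal time and the cut time}

For smooth metrics, the second variation formula shows that $c\le\rho$. The
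following substitute is all that we need.

\begin{prop}\label{prop:after}
For almost every $x\in\Sigma$ we have $\cJ(t,x)=0$ whenever $\rho(x)\le t<c(x)$.
\end{prop}

\begin{proof}
Almost every $x$ is regular and is a density point of $\{c>r\}$ for every
rational $r<c(x)$ (Prop.~\ref{prop:density}). Fix such an $x$ with
$\rho(x)<c(x)$. Then $\cJ(\rho(x),x)=0$, so $Y:=Y_\xi$ vanishes at $\rho(x)$ for
some $\xi\ne0$. We claim that if $Y(t_0)=0$ with $0<t_0<c(x)$, then $Y=0$ on some
interval $[t_0,t_0+\delta]$. Since the zero set of $Y$ is closed, the claim
implies $Y=0$ on $[\rho(x),c(x))$, and the proposition follows.

Choose a rational $r\in(t_0,c(x))$, a chart around $\gamma_x(t_0)$, and
$0<\delta<\min\{t_0,r-t_0\}$ such that $\gamma_x([t_0-\delta,t_0+\delta])$ lies
in the chart. For all $y$ near $x$, the velocities of $\gamma_y$ on this interval
lie in one compact set $K$ as in Lem.~\ref{lem:var}. Let $y$ be near $x$ with
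$c(y)>r$, let $t\in[t_0,t_0+\delta]$, and put
\[
v=v(t):=\gamma_y(t)-\gamma_x(t).
\]
The constants below do not depend on $y$ or $t$. Follow $\gamma_x$ up to time
$t-\delta$, and continue to $\gamma_y(t)$ along the curve given by
Lem.~\ref{lem:var} with $v_0=0$ and $v_1=v$. Since $\tau_\Sigma(\gamma_y(t))=t$,
this curve has length at most $t$. The same argument applies with $x$ and $y$
exchanged, and we obtain
\[
-g_{\gamma_x(t)}(\dot\gamma_x(t),v)\le C|v|^2,\qquad
g_{\gamma_y(t)}(\dot\gamma_y(t),v)\le C|v|^2.
\]
Add these inequalities. As $g_{\gamma_y(t)}-g_{\gamma_x(t)}=O(|v|)$, the result is
\begin{equation}\label{eq:twopoint}
g_{\gamma_x(t)}(\dot v,v)\le C_1|v|^2.
\end{equation}

By Prop.~\ref{prop:density} there are points $y=x+h\xi+o(h)$ with $c(y)>r$, in a
chart of $\Sigma$, as $h\searrow0$. For these points Lem.~\ref{lem:jacobi}(1)
gives $(v,\dot v)/h\to(Y,\dot Y)$. Dividing \eqref{eq:twopoint} by $h^2$, we
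conclude that $g(\dot Y,Y)\le C_1|Y|^2$ on $[t_0,t_0+\delta]$. Hence on this
interval
\[
\frac{d}{dt}g(Y,Y)=2g(\dot Y,Y)+(\partial_kg_{il})\dot\gamma_x^kY^iY^l
\le C_2|Y|^2\le C_3\,g(Y,Y).
\]
The last step holds because $Y\perp\dot\gamma_x$, and $g$ is positive definite on
$\dot\gamma_x^\perp$, uniformly on compact intervals. Since $Y(t_0)=0$,
Gronwall's inequality proves the claim.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
For almost every $x\in\Sigma$ we may define
\[
\varphi_x(s):=\begin{cases}
\cJ(s,x)/f(s)^m&\text{if }0\le s<\min\{\rho(x),c(x)\},\\
0&\text{otherwise.}\end{cases}
\]
By Prop.~\ref{prop:before}, $\varphi_x$ is a nonincreasing function from
$[0,\infty)$ to $[0,1]$. By Prop.~\ref{prop:after},
$|\cJ(s,x)|=\varphi_x(s)\omega(s)$ for all $s<c(x)$. Since $E$ maps null sets to
null sets, Lem.~\ref{lem:cut} and \eqref{eq:area} give
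\[
\vol B_A^+(t)=\int_A\int_0^{\min\{t,c(x)\}}|\cJ(s,x)|\,ds\,d\mu_\Sigma(x)
=\int_A\int_0^t\varphi_x\,\omega\,ds\,d\mu_\Sigma(x).
\]
Dividing by \eqref{eq:model}, we arrive at
\[
\frac{\vol B_A^+(t)}{\vol_{\kappa,\beta}B_B^+(t)}
=\frac{1}{\area_{\kappa,\beta}B}\int_A
\frac{\int_0^t\varphi_x\,\omega\,ds}{\int_0^t\omega\,ds}\,d\mu_\Sigma(x).
\]
The integrand is a weighted mean of $\varphi_x$ over $[0,t]$, so it is at most
$1$. It is nonincreasing in $t$, because for $0<t_1<t_2$
\[
\int_{t_1}^{t_2}\varphi_x\,\omega\,ds
\le\varphi_x(t_1)\int_{t_1}^{t_2}\omega\,ds
\le\frac{\int_0^{t_1}\varphi_x\,\omega\,ds}{\int_0^{t_1}\omega\,ds}
\int_{t_1}^{t_2}\omega\,ds.\qedhere
\]
\end{proof}

\begin{rem}
The proof uses neither acausality nor future causal completeness of $\Sigma$. It
does depend on the geodesic flow being Lipschitz, and so it does not reach the
lower regularities treated in \cite{BC,CGHKS,BS}.
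\end{rem}

\section{Applications}\label{sec:app}

The zero $b$ is finite exactly when $\kappa>0$, or when $\kappa\le0$ and
$\beta<-m\sqrt{|\kappa|}$. In these cases we recover the version of Hawking's
singularity theorem given in \cite[Thm.~4.2]{Graf}.

\begin{cor}
Let $(M,g)$ be globally hyperbolic with $g\in\cC^{1,1}$, and let $(M,g,\Sigma)$
satisfy $CCC(\kappa,\beta)$ with $b<\infty$. Then $\tau_\Sigma\le b$ on $M$. In
particular, every f.d.\ timelike geodesic starting on $\Sigma$ is future
incomplete.
\end{cor}

\begin{proof}
By global hyperbolicity, $J^-(p)$ is closed \cite[Prop.~3.3]{Sae}, and $\tau$ is
finite and continuous \cite[Thms.~3.28 and 5.12]{KS}. For $p\in I^+(\Sigma)$ the
set $J^-(p)\cap\Sigma$ is thus compact, and the supremum defining
$\tau_\Sigma(p)$ is finite and attained. By Lem.~\ref{lem:cut}(3),
\[
\{\tau_\Sigma>b\}\subset E\bigl(D\cap\{t>b\}\bigr).
\]
Props.~\ref{prop:before} and \ref{prop:after} show that $\cJ=0$ almost everywhere
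on $D\cap\{t>b\}$. So $\{\tau_\Sigma>b\}$ is null by \eqref{eq:area}. It is also
open by (C3), and hence empty.
\end{proof}

\appendix

\section{Some results from measure theory}

Besides Fubini's theorem we use the following classical results, see
\cite[Secs.~1.7, 3.1 and 3.3]{EG}.

\begin{theorem}[Rademacher's theorem and the area formula]\label{thm:area}
Locally Lipschitz maps between smooth manifolds are differentiable almost
everywhere. Let $\Phi:M_1\to M_2$ be such a map between manifolds of equal
dimension, which carry measures $\mu_1,\mu_2$ with positive continuous densities.
Then $\Phi$ maps null sets to null sets and (Lebesgue) measurable sets to
measurable sets. For every measurable $F\subset M_1$,
\[
\int_F|\det d\Phi|\,d\mu_1=\int_{M_2}\#\bigl(F\cap\Phi^{-1}(p)\bigr)\,d\mu_2(p),
\]
where the determinant is taken with respect to the two densities.
\end{theorem}

This follows from the Euclidean statement, with weights, by splitting $F$ into
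countably many pieces on which $\Phi$ is represented in a single pair of charts.

\begin{prop}[Density points]\label{prop:density}
Almost every point of a measurable set $F\subset\R^m$ is a point of density one.
If $x$ is such a point and $\xi\in\R^m$, then
$\operatorname{dist}(x+h\xi,F)=o(h)$ as $h\searrow0$.
\end{prop}

\begin{proof}
The first statement is Lebesgue's density theorem. If the second failed, there
would be $\varepsilon>0$ and arbitrarily small $h$ for which the ball of radius
$\varepsilon h$ around $x+h\xi$ misses $F$. This ball occupies a fixed fraction
of the ball of radius $(|\xi|+\varepsilon)h$ around $x$, which contradicts
density one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} L.~Andersson, G.~J.~Galloway and R.~Howard, \emph{A strong maximum
principle for weak solutions of quasi-linear elliptic equations with applications
to Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. \textbf{51}
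(1998), 581--624.

\bibitem{Braun} M.~Braun, \emph{Exact d'Alembertian for Lorentz distance
functions}, arXiv:2408.16525.

\bibitem{BC} M.~Braun and M.~Calisti, \emph{Timelike Ricci bounds for low
regularity spacetimes by optimal transport}, arXiv:2209.03802.

\bibitem{BS} M.~Braun and M.~S\'alamo Candal, \emph{Comparison theory for
Lipschitz spacetimes}, arXiv:2603.24195.

\bibitem{CGHKS} M.~Calisti, M.~Graf, E.~Hafemann, M.~Kunzinger and R.~Steinbauer,
\emph{Hawking's singularity theorem for Lipschitz Lorentzian metrics}, Comm.
Math. Phys. \textbf{406} (2025), 207.

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal transport in Lorentzian
synthetic spaces, synthetic timelike Ricci curvature lower bounds and
applications}, arXiv:2004.08934.

\bibitem{CDGH} P.~T.~Chru\'sciel, E.~Delay, G.~J.~Galloway and R.~Howard,
\emph{Regularity of horizons and the area theorem}, Ann. Henri Poincar\'e
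\textbf{2} (2001), 109--178.

\bibitem{CG} P.~T.~Chru\'sciel and J.~D.~E.~Grant, \emph{On Lorentzian causality
with continuous metrics}, Classical Quantum Gravity \textbf{29} (2012), 145001.

\bibitem{CMS} D.~Cordero-Erausquin, R.~J.~McCann and M.~Schmuckenschl\"ager,
\emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb},
Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{Graf} M.~Graf, \emph{Volume comparison for $\cC^{1,1}$-metrics}, Ann.
Global Anal. Geom. \textbf{50} (2016), 209--235, arXiv:1507.08931.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with
applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{11} (1978), 451--470.

\bibitem{KS} M.~Kunzinger and C.~S\"amann, \emph{Lorentzian length spaces}, Ann.
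Global Anal. Geom. \textbf{54} (2018), 399--447.

\bibitem{KSSV} M.~Kunzinger, R.~Steinbauer, M.~Stojkovi\'c and J.~A.~Vickers,
\emph{Hawking's singularity theorem for $C^{1,1}$-metrics}, Classical Quantum
Gravity \textbf{32} (2015), 075012.

\bibitem{Mather} J.~N.~Mather, \emph{Action minimizing invariant measures for
positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Min} E.~Minguzzi, \emph{Convex neighborhoods for Lipschitz connections
and sprays}, Monatsh. Math. \textbf{177} (2015), 569--625.

\bibitem{Sae} C.~S\"amann, \emph{Global hyperbolicity for spacetimes with
continuous metrics}, Ann. Henri Poincar\'e \textbf{17} (2016), 1429--1455.

\bibitem{TG} J.-H.~Treude and J.~D.~E.~Grant, \emph{Volume comparison for
hypersurfaces in Lorentzian manifolds and singularity theorems}, Ann. Global
Anal. Geom. \textbf{43} (2013), 233--251.

\end{thebibliography}

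\end{document}
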